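\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Rk}{\Psi_{\rm rank}}
\newcommand{\En}{\Psi_{\rm ent}}
\newcommand{\Sc}{\Psi_{\rm scr}}
\newcommand{\eps}{\varepsilon}

\title{An Instance Optimal Algorithm for Top-$k$ Ranking\\ under the Multinomial Logit Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider finding the best $k$ of $n$ items by adaptive comparisons of at most $l$ items under the multinomial logit model. Chen, Li and Mao determined the sample complexity of each instance up to polylogarithmic factors. We determine it up to an absolute constant, at constant error probability, for all $n,k,l$ and all preference scores. The lower bound holds for algorithms that are given the multiset of scores. One algorithm, given a comparison budget and nothing about the scores, matches it on every instance. If the algorithm must also decide when to stop, it pays only an additive iterated-logarithm term, which is already unavoidable for two items.
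\end{abstract}

\section{Introduction}

A platform that wants to find its $k$ most attractive products can show a few products to each visitor and record which one is chosen. How many visitors does it need? The answer depends strongly on the products, so one would like an algorithm that does as well on every input as an algorithm designed for that input. Chen, Li and Mao \cite{CLM} achieved this up to polylogarithmic factors. For pairwise comparisons their overhead is $\log^{14}n$. We strengthen their result in three directions.
\begin{enumerate}
\item We give a formula for the sample complexity of every instance that is correct up to an absolute constant. It can exceed the lower bound of \cite{CLM} by a factor of order $\log n$, so both of their bounds have to move.
\item We give an algorithm that is instance optimal with a constant ratio when it is told how many comparisons it may use.
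\item We give a version that stops by itself and has any prescribed error probability $\delta$. The cost of stopping and the cost of confidence are both additive.
\end{enumerate}

\subsection{Model}

Item $i$ has a score $\mu_i$ and a weight $\theta_i=e^{\mu_i}$, where $\mu_1\ge\dots\ge\mu_k>\mu_{k+1}\ge\dots\ge\mu_n$. Fix $2\le l\le n$. A comparison of a set $S$ with $|S|\le l$ returns the winner $i\in S$ with probability $\theta_i/\theta(S)$, where $\theta(S)=\sum_{j\in S}\theta_j$. The algorithm sees the items under uniformly random labels and must output the labels of $1,\dots,k$.

\begin{definition}
The sample complexity $c(n,k,l,\theta)$ is the infimum of the expected number of comparisons over algorithms that are given the multiset $\{\theta_1,\dots,\theta_n\}$ and succeed with probability at least $7/8$.
\end{definition}

Items $i\le k$ are \emph{top} and the others are \emph{bottom}. A top item and a bottom item are \emph{opposite}. The \emph{depth} $r_i$ is $k+1-i$ for a top item and $i-k$ for a bottom item. Put
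\[
\lambda_i=\ln(1+r_i),\qquad \Delta_i=\min_{j\text{ opposite to }i}|\mu_i-\mu_j|,\qquad \Delta=\min(1,\mu_k-\mu_{k+1}).
\]
Item $i$ has \emph{scale} $s\in\{0,1,\dots\}$ if $2^{-s-1}<\Delta_i\le2^{-s}$. Let $n_s$ count the items of scale $s$, and let $H_s=4^sn_s$ and $\bar H=\sum_sH_s$. The symbols $O,\Omega,\lesssim,\asymp$ hide absolute constants only. Up to such a constant, the quantity in the upper and lower bounds of \cite{CLM} is
\[
H=\frac nl+\sum_i\min(1,\theta_i/\theta_k)+\bar H .
\]

\subsection{Main results}

Let $D_q(z)=q\ln(1+e^{\max(z,0)}/q)$ and $d_q(z)=\min(1,z^2)D_q(z)$. Set $q_i=1$ for top items and $q_i=l$ for bottom items. Define $\Psi=\Rk+\En+\Sc$, where
\begin{align*}
\Rk&=\sum_iu_i,\qquad u_i=\max_{j\text{ opposite to }i}\frac{\lambda_j}{d_{q_i}(|\mu_i-\mu_j|)},\\
\En&=\sum_{s:\,n_s>0}H_s\ln(\bar H/H_s),\\
\Sc&=\inf\Bigl\{\frac{nt}l+\sum_i\min(1,\theta_iX)\ :\ t\ge1,\ X>0,\ \ t\ln\Bigl(1+\frac{\theta_iX}t\Bigr)\ge\lambda_i\text{ for all }i\le k\Bigr\}.
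\end{align*}

\begin{theorem}\label{thm:upper}
There are an absolute constant $C$ and an algorithm that, given only $n,k,l$ and $T$, makes at most $T$ comparisons and finds the top $k$ items with probability at least $0.95$ on every instance with $T\ge C\Psi$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every instance has $c(n,k,l,\theta)=\Omega(\Psi)$. Hence $c(n,k,l,\theta)=\Theta(\Psi)$.
\end{theorem}

\begin{theorem}\label{thm:stop}
There is an algorithm that, given only $n,k,l$ and $\delta\in(0,1/8]$, finds the top $k$ items with probability at least $1-\delta$ on every instance. Its expected number of comparisons is
\[
O\bigl(\Psi+H\ln(1/\delta)+\Delta^{-2}\ln\ln(16/\Delta)\bigr).
\]
\end{theorem}

The three parts of $\Psi$ have the following meanings.
\begin{enumerate}
\item Term $\Rk$: item $i$ must be told apart from the $r_j$ opposite items nearest the boundary. This takes about $\lambda_j$ nats, collected at rate $d_{q_i}$. Only bottom items profit from sharing comparisons.
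\item Term $\En$: an item near the boundary can be lost at any scale, so the error probability has to be divided among the scales.
\item Term $\Sc$: with far fewer than $n$ comparisons, most items never win, and the algorithm must treat them all alike. Here $t$ is the number of comparisons containing a typical item, and $X$ is the sum of $1/\theta(S)$ over those comparisons.
\end{enumerate}

We always have $H\lesssim\Psi\lesssim H\ln n$ (Appendix \ref{app:alg}). So with error $n^{-O(1)}$, the regime of \cite{CLM}, Theorem \ref{thm:stop} uses $O(H\ln n+\Delta^{-2}\ln\ln(16/\Delta))$ comparisons. The whole range between $H$ and $H\ln n$ occurs. For example, if $k=n/2$ and there are two weights, with ratio $\rho\ge2$, then $H\asymp n$ and $\Psi\asymp n(1+\ln n/\ln\rho)$.

The last term of Theorem \ref{thm:stop} cannot be dropped. For $n=2$ the task is to test the sign of the bias of a coin. By Farrell's theorem \cite{Far}, a test with error at most $1/8$ for every nonzero bias needs $\Omega(\Delta^{-2}\ln\ln\Delta^{-1})$ expected tosses along a sequence $\Delta\to0$. The term $H\ln(1/\delta)$ is necessary when $\theta_1/\theta_n=O(1)$ (Theorem \ref{thm:delta}). We do not determine the exact dependence on $\delta\to0$ when this ratio is unbounded. Our constants are very large.

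\subsection{Proof overview}

\subsubsection{Algorithms}
We first screen the items down to $O(T)$. A sieve then removes most items that are far from the boundary. The effort it needs depends on the unknown position of the boundary. However, the possible effort schedules form a chain, so we can use the largest one we can afford. The rest is done by pairwise elimination, in which each step first checks that it is safe. To stop without a budget we double the budget and test each proposed answer. False acceptances are summable because only $O(v^2)$ essentially different thresholds misplace at most $v$ items.

\subsubsection{Lower bounds}
An algorithm that knows the scores promises nothing on other instances, so we rely on symmetry. We move one item into a crowd of items with nearly equal scores. The algorithm may eventually tell the members of the crowd apart, but the order in which it starts to examine them closely is almost uniformly random. This fact underlies all three terms.

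\subsection{Related Works}

Instance optimality is due to Fagin, Lotem and Naor \cite{FLN}. The closest work is \cite{CLM}, from which we take the plan of removing a constant fraction of the items at a time and the device of giving an item the weight of an opposite item. Ren, Liu and Shroff \cite{RLS} select the top $k$ with $O(\sum_i\tilde\Delta_i^{-2}(\log(n/\delta)+\log\log\tilde\Delta_i^{-1}))$ pairwise comparisons in a more general model, where $\tilde\Delta_i$ is the gap in winning probability. They remove the $\log n$ for $k=1$, a case that Saha and Gopalan \cite{SG} treat with multi-wise comparisons. Goldberger and Rudi \cite{GR} give a pairwise algorithm that is optimal as $\delta\to0$ with the instance fixed.

Two of our terms have ancestors in multi-armed bandits. For small gaps, $\Rk$ is the analogue of the lower bound of Chen, Li and Qiao \cite{CLQa} for top-$k$ arm selection, which they match up to doubly logarithmic factors; see also Simchowitz, Jamieson and Recht \cite{SJR}. Our lower bound uses the pigeonhole step of \cite{CLQa} and a simulator in the sense of \cite{SJR}.

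The term $\En$ corresponds to the gap entropy of Chen and Li \cite{CL}. After progress in \cite{CLQb}, their conjectures on the single best arm were proved by Aronow, Kallus and Lopatto \cite{AKL} and by Yao, Zhao and Zhou \cite{YZZ}. Those lower bounds concern algorithms that are correct on all instances, whereas ours assumes correctness on one multiset. Making the error of a step proportional to its share of a guessed budget, and comparing windows of sample counts, are ideas from \cite{CLQb}, also used in \cite{AKL}. We also use median elimination \cite{EMM} and exponential-gap elimination \cite{KKS}.

\section{Algorithm}\label{sec:alg}

Our procedures take a parameter $G$ and are cut off after $O(G)$ comparisons, in which case they return an arbitrary answer. The lemmas of this section assume $G\ge K\Psi$ for a large absolute constant $K$. They are proved in Appendix \ref{app:alg}.

\subsection{Top-$k$ item identification (For a given budget)}

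A \emph{sub-instance} divides the items into accepted, rejected and undecided ones. It is \emph{valid} if all accepted items are top and all rejected items are bottom. It is \emph{reduced} if, in addition, the numbers $a$ and $b$ of undecided top and bottom items satisfy $a\ln(1+b)+b\ln(1+a)=O(G)$.

\begin{lemma}[Screening]\label{lem:screen}
With probability $0.99$ we can find a set of $O(G)$ items that contains all top items, and also contains item $k+1$ if $\mu_k-\mu_{k+1}\le10$.
\end{lemma}

\begin{lemma}[Sieve]\label{lem:sieve}
From a set of $O(G)$ items containing all top items, we can produce three sub-instances such that with probability $0.98$ one of them is reduced.
\end{lemma}

\begin{lemma}[Pairwise elimination]\label{lem:pair}
From a reduced sub-instance we can find the top $k$ items with probability $0.99$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The algorithm \textsf{Select}$(G)$ screens, sieves, and runs pairwise elimination on each of the three sub-instances. It then holds a knockout among the three resulting $k$-sets. A match between distinct sets $V,V'$ is decided by the majority of $G$ comparisons between one item of $V\setminus V'$ and one of $V'\setminus V$. Since $G\Delta^2\gtrsim K$, the correct set wins its matches with probability $0.99$. Take $G$ to be a small constant times $T$.
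\end{proof}

\subsection{Top-$k$ item identification (For a given confidence)}

\begin{lemma}[Anchors]\label{lem:anchor}
Given a $k$-set $V$, we can choose $\alpha\in V$ and $\beta\notin V$ with the following guarantee. If $V$ is the top set, then with probability $0.98$ we have $\mu_\alpha\le\mu_k+\Delta/100$, and also $\mu_\beta\ge\mu_{k+1}-\Delta/100$ if $\mu_k-\mu_{k+1}\le10$.
\end{lemma}

Given $V$, $\alpha$ and $\eps\in(0,1/2]$, let $\pi_i=\theta_i/(\theta_i+\theta_\alpha)$. The \emph{margin} of $i$ is $\pi_i-(\frac12-\frac\eps3)$ for $i\in V$, and $(\frac12-\frac{2\eps}3)-\pi_i$ for $i\notin V$. If $V$ is wrong, some margin is negative. The procedure \textsf{Test}$(\gamma)$ of Appendix \ref{app:stop} tries to certify that none is, with error $\gamma$ and at most $G$ comparisons.

The algorithm of Theorem \ref{thm:stop} does the following for $g=1,2,\dots$ and $G=2^g$.
\begin{enumerate}
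\item Compute $V=\textsf{Select}(G)$ and the anchors $\alpha,\beta$.
\item Compare $\alpha$ with $\beta$ $G$ times. Let $\eps$ be $1/2$ minus the winning frequency of $\beta$. If $\eps<100\sqrt{\ln(100g)/G}$, go to the next $g$.
\item Run \textsf{Test}$(1)$ five times and \textsf{Test}$(c_0\delta)$ once, independently, where $c_0$ is a small absolute constant. If all six accept, output $V$.
\end{enumerate}

\section{Lower bounds}\label{sec:lb}

In Theorems \ref{thm:ent}--\ref{thm:scr}, the algorithm knows the multiset of weights, makes at most $T$ comparisons, and succeeds with probability at least $5/6$. The proofs are in Appendix \ref{app:lb}.

\subsection{Lower bounds for close weights}
\begin{theorem}\label{thm:ent}
$T=\Omega(\En)$.
\end{theorem}

\subsection{Lower bounds for arbitrary weights}
\begin{theorem}\label{thm:rank}
$T=\Omega(\Rk+k+n/l)$.
\end{theorem}
\begin{theorem}\label{thm:scr}
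$T=\Omega(\Sc)$.
\end{theorem}

The next statement is the usual change-of-measure bound \cite{KCG}, written for our model.

\begin{theorem}\label{thm:delta}
An algorithm with error at most $\delta\le1/8$ on all instances makes, on each instance, $\Omega(\ln(1/\delta)\sum_i1/d_{q_i}(\Delta_i))$ comparisons in expectation. This is $\Omega(H\ln(1/\delta))$ if $\theta_1/\theta_n=O(1)$.
\end{theorem}

\subsection{Combining lower bounds}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Stop the algorithm at $24$ times its expected cost. It still succeeds with probability $7/8-1/24=5/6$. Now add Theorems \ref{thm:ent}--\ref{thm:scr}. The matching upper bound is Theorem \ref{thm:upper}.
\end{proof}

\appendix
\section{Proofs of Section \ref{sec:alg}}\label{app:alg}

An event is \emph{likely} if it fails with probability at most $10^{-3}$. By Markov's inequality, a nonnegative variable is likely $O(\text{its mean})$. Reversing the outcomes of pairwise comparisons replaces each $\theta_i$ by $1/\theta_i$ and exchanges top with bottom; we call this \emph{mirroring}. A comparison of an item with itself means a fair coin toss. Such tosses, and queries of singletons, are simulated and charged as comparisons. A step with a known worst-case cost is charged that cost, and is begun only if it fits in the budget.

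The function $t\ln(1+\theta X/t)$ is increasing in $t$ and $X$, and homogeneous of degree one in $(t,X)$. For $z,c\ge0$,
\begin{equation}\label{eq:D}
\max(z,\ln2)\le D_q(z)\le e^z,\qquad 1/D_q(z)\le e^{-z}+1/q,\qquad D_q(z+c)\le e^cD_q(z).
\end{equation}
Thus $\bar H\lesssim\Rk\lesssim H\ln n$, and clearly $\En\le\bar H\ln n$. In $\Sc$, feasibility forces $\theta_kX\ge\ln2$, and $t=\theta_kX=\log_2(1+k)$ is feasible. Hence $H\lesssim\Psi\lesssim H\ln n$.

\paragraph{Races.} A \emph{$(t,w)$-race} of a group of items against a disjoint set $P$ queries their union until members of $P$ have won $t$ times in total. An item of the group is withdrawn at its $w$-th win, and is then said to \emph{resist}. Generate the winners by independent Poisson processes of rates $\theta_i$. Then $i$ resists exactly when $Z_i\ge w$, where $Z_i$ counts its arrivals before the $t$-th arrival of $P$. We have
\begin{equation}\label{eq:race}
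\E Z_i=t\theta_i/\theta(P),\qquad \E s^{Z_i}=\bigl(1+(1-s)\theta_i/\theta(P)\bigr)^{-t}\quad(0\le s\le1).
\end{equation}

\paragraph{Accounting.} Let $\phi_T(h)=h\ln(e+T/h)$. This function is increasing, concave and subadditive, and $\phi_T(ch)\le\sqrt c\,\phi_T(h)$ for $c\le1$. Also $\sum_s\phi_T(H_s)\le\En+\phi_T(\bar H)$. Consequently,
\begin{equation}\label{eq:acc}
M_s\lesssim4^{-s}N+\sum_{s'}4^{-|s-s'|}H_{s'}\ \text{ for all }s\quad\Longrightarrow\quad\sum_s\phi_T(M_s)\lesssim\En+\phi_T(N+\bar H).
\end{equation}
Put $w_i=\max(1,\Delta_i^{-2})$. The hypothesis holds for $M_s=4^s\sum_{s'\ge s}n_{s'}$. It also holds for $M_s=4^s\sum_i\min(1,(w_i4^{-s})^2)$, where the sum is over any $N$ items.

\subsection{Screening: proof of Lemma \ref{lem:screen}}

If $n\le10G$, keep everything. Otherwise let $p=l/(4n)$ and $m=\lceil pG\rceil$. Since $\Psi\ge n/l$, we have $pG\ge K/4$ and $l\ge10K$. Put each item into a set $Q$ independently with probability $p$. Likely $|Q|\le l/2$. Query $Q$ and delete the winner, $m$ times, and call the remaining set $P$. Split the items outside $P$ into $O(n/l)$ groups of size at most $l/2$, and run an $(m,1)$-race of each group against $P$. Keep every item, inside or outside $P$, that wins in some race.

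Let $f(X)=\sum_i(1-e^{-\theta_iX})$, and define $X_1,X_2$ by $f(X_1)=G/2$ and $f(X_2)=4G$. We show that, outside three unlikely events,
\[
m/X_2\le\theta(P)\le500m/X_1 .
\]
The sum $\sum_{i\in Q}\min(1,\theta_iX_2)$ has mean at least $4pG$ and variance at most its mean, so it is likely at least $2m$. Deleting $m$ items leaves at least $m$, which gives the left inequality. For the right one, generate the deletions by exponential clocks of rates $\theta_i$. The number of items of $Q$ that ring by time $X_1$ is a sum of independent indicators with mean $pG/2$. It is likely less than $m$, and then no item of $P$ has rung. The expected weight of the unrung items of $Q$ is $p\sum_i\theta_ie^{-\theta_iX_1}\le pf(X_1)/X_1$. Markov's inequality gives the claim.

By \eqref{eq:race}, the expected number of resisting items is at most $f(m/\theta(P))\le4G$. So the number of comparisons, which bounds the number of items kept, is likely $O(mn/l+G)=O(G)$.

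Item $i$ is missed with probability at most $(1+\theta_i/\theta(P))^{-m}$. For $i\in P$ this holds because the probability is at most $(1-\theta_i/\theta(P))^m$. Take a feasible $(t,X)$ for $\Sc$ of value at most $2\Psi$. Then $m\ge Kt/8$. Since $f$ is concave and $f(X)\le2G/K$, also $X_1\ge KX/4$. Hence a top item is missed with probability at most $e^{-K\lambda_i/2000}$, and these probabilities have a small sum. If $\mu_k-\mu_{k+1}\le10$, the exponent for item $k+1$ is at least $e^{-10}$ times that for item $k$. \qed

\subsection{The sieve: proof of Lemma \ref{lem:sieve}}

Reject everything outside the given set, and renumber its items $1,\dots,N$ by decreasing weight. This does not increase $\Rk$. Let
\[
\Lambda=\ln G,\qquad m_0=4\lceil G^{0.9}\rceil,\qquad q=\min(\lfloor l/2\rfloor,\lceil\Lambda\rceil),\qquad\kappa=2100 .
\]
If $N\le m_0$, the input is already reduced. Otherwise the \emph{stages} are the numbers $m=2^jm_0\le N$, $j\ge0$, in decreasing order. Let $\iota(m)=1,2,\dots$ be the position of stage $m$. Note that $\sum_mm\,\iota(m)=O(G)$.

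\paragraph{Step 1: pivots.}
With $\lceil G^{0.03}\rceil$ comparisons we can \emph{measure} a score difference, clipped to $[-\Lambda/100,\Lambda/100]$, to within $1$. By the Chernoff bound this fails with probability $\exp(-\Omega(G^{0.02}))$. We will make $O(G^{0.9})$ measurements, and likely all are accurate.

Sample $\lceil G^{0.3}\rceil$ distinct items and measure all pairs. Sort the sample by any score vector consistent with the measurements. Then no item exceeds an earlier one by more than $2$ in score. So the item in position $j$ is within $2$ of the $j$-th largest score in the sample. By Hoeffding's inequality, likely all sample quantiles have the expected rank up to $O(G^{0.86})=o(m_0)$.

For each stage with $k+2m\le N$, let $P_m$ consist of $q$ consecutive sample items, starting at the position that corresponds to rank $k+m$. Let $y_m$ be the first of them, and let $y=y_{m_0}$. For $p\in P_m$,
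\begin{equation}\label{eq:piv}
\mu_{k+2m}-2\le\mu_p\le\mu_{k+m/2}+2,\qquad\mu_p\le\mu_{y_m}+2,\qquad\mu_{y_m}\le\mu_y+2 .
\end{equation}
For stages with $2m\le k$, define $x_m$ and $x=x_{m_0}$ by mirroring, with $1$ in place of $q$. Tests and conditions that refer to a nonexistent pivot are omitted.

\paragraph{Step 2: sieving with given efforts.}
At stage $m$, with integer effort $t$, split the remaining items into groups of size at most $q$. Run a $(qt,100t)$-race of each group against $P_m$; members of $P_m$ resist automatically. Move the items that do not resist to a pool $\mathcal R_m$. Then run the mirrored test against $x_m$, with $q=1$ and its own effort, and move the items that do not resist to a pool $\mathcal A_m$.

By \eqref{eq:race} and \eqref{eq:piv}, a bottom item outside $P_m$ of depth at least $2m$ resists with probability at most $e^2/100<0.1$. The same holds on the top side. So the expected number of items that enter stage $m$ is $O(m\sum_j2^j0.1^j)=O(m)$, and a test of effort $t$ has expected cost $O(mt)$. On the other hand, if $z=\mu_i-\mu_{y_m}\ge\kappa$, then \eqref{eq:race} with $s=1/2$ gives
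\begin{equation}\label{eq:safe}
\Pr[i\in\mathcal R_m]\le2^{100t}e^{-tD_q(z)/15}\le e^{-tD_q(z)/30}\le e^{-70t}.
\end{equation}
The effort we would like to use is therefore of order
\[
\tau_m^*=1+\max_{i\le k}\lambda_i/D_q(\mu_i-\mu_{y_m}).
\]
By \eqref{eq:D} and the choice of $q$, we have $1/D_q\lesssim1/D_l+1/\Lambda$. With \eqref{eq:piv}, this gives $\tau_m^*\lesssim1+u_j$ for every bottom item $j$ of depth in $(m/4,m/2]$. Hence $\sum_mm\tau_m^*=O(G)$.

\paragraph{Step 3: learning the efforts.}
We now compute numbers $\tau_m\gtrsim\tau_m^*$ with $\sum_mm\tau_m=O(G)$. Efforts for the mirrored tests are found in the same way.

Run a pilot sieve with $q=1$, $P_m=\{y_m\}$ and efforts $\iota(m)$. It likely costs $O(G)$ and likely leaves $O(m_0)$ survivors. Call a top item \emph{low} if $\mu_i<\mu_y+\kappa+2$. Call it \emph{interior} if it is not low and $\mu_i\le\mu_x-\kappa-2$. By \eqref{eq:safe}, interior items survive independently with probability at least $1-3e^{-70}$ each. So likely, for every $r$, at least half of the $r$ lightest interior items survive.

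Let $h(i)$ and $e_m$ be $\mu_i-\mu_y$ and $\mu_y-\mu_{y_m}$, both clipped to $[0,\Lambda/100]$. Hats denote measured values, clipped in the same way. For a multiset $Z$ of nonnegative numbers put
\[
\nu_Z(z)=\ln\bigl(1+\#\{z'\in Z:z'\le z\}\bigr),\qquad\tau_m(Z)=1+\sup_{z\ge0}\frac{\nu_Z(z)}{D_q(z+\hat e_m)} .
\]
Call $Z,Z'$ \emph{similar} if $\nu_Z(z)\lesssim\nu_{Z'}(z+O(1))$ and vice versa. By \eqref{eq:D}, similar multisets have $\tau_m(Z)\asymp\tau_m(Z')$.

The multiset $Z^\circ=\{h(i):i\le k\}$ has $\tau_m(Z^\circ)\asymp\tau_m^*$. Indeed, $\mu_i-\mu_{y_m}\ge h(i)+e_m-4$. Moreover, either $\mu_i-\mu_{y_m}\le h(i)+e_m$, or $h(i)+e_m\ge\Lambda/100$. In the second case item $i$ contributes $O(1)$ to both quantities.

Form a list consisting of $\hat h(i)$ for each survivor, $N$ zeros, and $N$ copies of $\hat h(x)$. Let $Z_j$ be the multiset of its $j$ largest entries. We claim that some $Z_j$ is similar to $Z^\circ$.

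Let $Z^*$ consist of the entries of the top survivors, one zero for each low item, and all the copies of $\hat h(x)$. For $z\ge h(x)-\kappa-2$, both $\nu_{Z^*}(z+O(1))$ and $\nu_{Z^\circ}(z+O(1))$ have the maximal order $\Lambda$, because $m_0/2$ top items have score at most $\mu_x+2$. For smaller $z$, or if $x$ does not exist, the top items with $h(i)\le z$ are low or interior. At least half of them are represented in $Z^*$, with error $O(1)$. Conversely, each entry of $Z^*$ that is at most $z$ represents a top item with error $O(1)$, and no item is represented more than twice. So $Z^*$ is similar to $Z^\circ$.

Every entry of $Z^*$ is at least $h(k)-O(1)$, and every other entry of the list is at most $h(k)+1$. So for $j=|Z^*|$ the sorted entries of $Z_j$ and $Z^*$ differ by $O(1)$. This proves the claim.

For this $j$ we have $\sum_mm\tau_m(Z_j)\le C_1G$ with an absolute constant $C_1$. The algorithm takes the \emph{largest} $j$ that satisfies this inequality and sets $\tau_m=\tau_m(Z_j)$. Each $\tau_m(Z_j)$ is nondecreasing in $j$, so $\tau_m\gtrsim\tau_m^*$ for all $m$.

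\paragraph{Step 4: the three sub-instances.}
Sieve all $N$ items afresh with efforts $\lceil C_2\tau_m\rceil+\iota(m)$, where $C_2\tau_m\ge60\tau_m^*$. Let $B_0$ be the set of survivors. For a top item, \eqref{eq:safe} is now at most $(1+r_i)^{-2}e^{-70\iota(m)}$. So each of the following, together with its mirror image, is likely:
\begin{enumerate}
\item[(i)] no $\mathcal R_m$ contains a top item of score at least $\mu_{y_m}+\kappa$;
\item[(ii)] $|B_0|=O(m_0)$, the cost is $O(G)$, and $\sum_m|\mathcal R_m|\tau_m^*=O(G)$.
\end{enumerate}
The first sub-instance rejects all $\mathcal R_m$ and accepts all $\mathcal A_m$. It is reduced if $\mu_k\ge\mu_y+\kappa+2$ and $\mu_{k+1}\le\mu_x-\kappa-2$.

For the second, measure the score of every pivot and every item of $B_0$ relative to $y$. Give each pool the offset of its pivot. Accept the pools and items with offset above $3\kappa$, reject those with offset below $-3\kappa$, and leave the rest, $B$, undecided. We show that this is reduced when $\mu_k<\mu_y+\kappa+2$. The third sub-instance is its mirror image and covers the remaining case.

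Here $\mu_y-2\le\mu_{k+1}<\mu_k<\mu_y+\kappa+2$. No $\mathcal R_m$ is accepted and no $\mathcal A_m$ is rejected, so validity follows from (i). Let $B$ have $a$ top and $b$ bottom items. The pivot of each undecided pool has score $\mu_y+O(1)$. We claim that the ideal effort $\tau^*$ of each such pool is $\Omega(\ln(1+a))$.

If some $\mathcal A_m$ is undecided, then $\mu_x=\mu_y+O(1)$. So $m_0/2$ items on each side have score $\mu_y+O(1)$, and $\tau^*\gtrsim\Lambda$. Otherwise (i) shows that all $a$ top items of $B$ have score $\mu_y+O(1)$, and the claim follows from the definition of $\tau_m^*$. Now (ii) gives $|B|\ln(1+a)=O(G)$. Finally, $a\ln(1+b)\le|B|\ln(1+a)$ by concavity. \qed

\subsection{Pairwise elimination: proof of Lemma \ref{lem:pair}}

\begin{lemma}[Lower confidence bounds]\label{lem:lcb}
Consider $N\ge2$ coins with biases $\pi_i$, an integer $t\ge1$, and $L\ge1$. Let $\sigma_r=\sqrt{(L+\ln(1+r))/t}$. With $O(Nt)$ tosses one can compute numbers $\ell_i$ with the following properties, where $C_3$ is an absolute constant.
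\begin{enumerate}
\item With probability $1-e^{-L}$, $\ell_i\le\pi_i$ for all $i$.
\item If distinct coins $i_1,\dots,i_a$ have $\pi_{i_r}\ge\frac12+C_3\sigma_r$, then with probability $0.9$ there are distinct coins $j_1,\dots,j_a$ with $\ell_{j_r}\ge\frac12+6\sigma_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Toss each coin $t$ times, and let $\ell_i$ be its frequency minus $2\sigma_N$. Set aside the coins with $\ell_i\ge\frac12+6\sigma_N$. In round $j=1,2,\dots$, while more than $\sqrt N$ coins remain, toss each $\lceil1.5^jt\rceil$ times and keep the better half, rounded up. Toss each finalist $t\lceil\sqrt N\rceil$ times. Raise its $\ell_i$ to its new frequency minus $2\sigma_NN^{-1/4}$, if that is larger. By Hoeffding's inequality, with probability $1-e^{-8L}$ all first and final frequencies are accurate to within the amounts subtracted. This proves part 1.

For part 2, assume this accuracy. Every $i_r$ with $r\ge\sqrt N/8$ is set aside, since $\sigma_N\lesssim\sigma_r$. Let $\eta_j=C0.9^j/\sqrt t$ with $C$ large. By the inequalities of Hoeffding and Markov, the following likely holds in every round $j$: at most an eighth of the frequencies err by more than $\eta_j$, and that of each $i_r$ errs by at most $C\sigma_r$.

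Let $b_j$ be the smallest frequency kept in round $j$. Three quarters of the kept coins have bias at least $b_j-\eta_j$, so $b_{j+1}\ge b_j-\eta_j-\eta_{j+1}$. Hence, if any round takes place, more than $3\sqrt N/8$ finalists have bias at least $\max_jb_j-O(\sigma_1)$. A discarded $i_r$ has bias at most $\max_jb_j+C\sigma_r$. We can therefore replace the discarded $i_r$ by distinct unused finalists, each losing $O(\sigma_r)$ in bias. A finalist has $\ell_i\ge\pi_i-4\sigma_NN^{-1/4}\ge\pi_i-O(\sigma_1)$. Take $C_3$ large.
\end{proof}

Let $B$ be the undecided set, and give the procedure the budget $T=C_4G$ with $C_4$ large. It maintains an active set of size $N$, from which $a$ items are to be accepted and $b=N-a$ rejected. It stops when $ab=0$. Suppose $b\ge a$; otherwise mirror. An \emph{attempt} with parameter $t$ uses $L=10+\ln(e+T/(Nt))$ and runs as follows.
\begin{enumerate}
\item Choose a uniformly random active pivot. Regard each active item as a coin, tossed by comparing it with the pivot.
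\item Apply Lemma \ref{lem:lcb}. Give up unless there are distinct $j_1,\dots,j_a$ with $\ell_{j_r}\ge\frac12+6\sigma_r$.
\item Toss each coin $t$ more times and flag those with frequency at most $\frac12+3/\sqrt t$. If at least $N/16$ are flagged, reject them; the attempt \emph{succeeds}.
\end{enumerate}
A \emph{phase} makes $20$ attempts with each of $t=1,2,4,\dots$, and ends at the first success.

\paragraph{Correctness.}
Suppose no error has occurred so far, the $\ell_i$ are valid, and step 2 passes. The $a-r+1$ coins $j_r,\dots,j_a$ have bias at least $\frac12+6\sigma_r$. Hence so does the $r$-th lightest active top item, and it is flagged with probability at most $e^{-18t\sigma_r^2}$. An attempt thus errs with probability at most $2e^{-L}\le10^{-4}Nt/T$. It costs at least $Nt$, so the total error probability is at most $10^{-4}$.

\paragraph{Cost.}
We bound the expected cost up to the first error. For $j\in B$ let
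\[
v_j=\max_{i\in B\text{ opposite to }j}\frac{\ln(1+r_i^B)}{\min(1,(\mu_i-\mu_j)^2)},
\]
where $r^B$ is depth within $B$. Gaps of at most $1$ contribute $O(u_j)$. Larger gaps contribute at most the logarithm of one plus the size of the opposite side. Since $B$ is reduced, $\sum_jv_j=O(G)$ and $|B|=O(G)$, unless one side is empty and there is nothing to do.

In a phase of size $N$, let $j$ be the item of depth $\lceil N/4\rceil$ in $B$ on the side being removed. With probability at least $1/8$, the pivot's position from the light end lies in $[b/4,\lceil b/2\rceil]$. It is then no heavier than $j$, and at least $N/8$ active items are no heavier than it. Each of those is flagged with probability at least $1-e^{-18}$. A score advantage $z$ gives bias at least $\frac12+\frac15\min(1,z)$. So by Lemma \ref{lem:lcb}, an attempt succeeds with probability at least $0.1$ once
\[
t\ge C\bigl(v_j+w_j\ln(e+T/(Nw_j))\bigr).
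\]
As $0.9^{20}<1/4$, the phase has expected cost $O(Nv_j+\phi_T(Nw_j))$.

The sizes $N$ decrease geometrically, and $v_j$ is nonincreasing in depth. So the terms $Nv_j$ add up to $O(\sum_jv_j)=O(G)$. If $j$ has scale $s$, then $N\le4\sum_{s'\ge s}n_{s'}$, so the second terms of all such phases add up to $O(\phi_T(4^s\sum_{s'\ge s}n_{s'}))$. Phases with $\Delta_j>1$ contribute $O(\phi_T(|B|))$. By \eqref{eq:acc}, the total is $O(G\ln C_4)$, which is below $10^{-3}T$ for large $C_4$. So the budget likely suffices. \qed

\subsection{Anchors: proof of Lemma \ref{lem:anchor}}

We use the following result of \cite{FOPS}, whose hypotheses our model satisfies. With $O(N\eta^{-2}\ln(e/\gamma))$ pairwise comparisons one can find, with probability $1-\gamma$, one of $N$ items that beats each of the others with probability at least $\frac12-\eta$.

To find $\beta$, run Lemma \ref{lem:screen} and start from the kept items outside $V$. If there are none, take any item outside $V$. Use the budget $T=C_5G$ with $C_5$ large. In round $s=0,1,\dots$, with $N_s$ active items, let $L=10+\ln(e+T/(4^sN_s))$. Find a pivot by the result above, with $\eta=2^{-s}$ and $\gamma=e^{-L}$. Compare each active item with it $\lceil4^sL\rceil$ times, and delete those with frequency below $\frac12-2^{-s}$. Return the pivot of the last completed round.

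Round $s$ costs between $4^sN_s$ and $O(\phi_T(4^sN_s))$. As before, likely all pivots are as promised and a fixed heaviest item is never deleted. Consider the rounds with $2^{-s}\ge10^{-4}\Delta$, up to the first such failure. We claim that item $i$ is active in round $s$ with probability $O(\min(1,(w_i4^{-s})^2))$. This is trivial if $\Delta=1$ or $\Delta_i<2\Delta$. Otherwise $i$ is at least $\Delta_i/2$ below item $k+1$, and it survives each round with $4^s\ge Cw_i$ with probability at most $e^{-20}$.

By \eqref{eq:acc} and Jensen's inequality, these rounds have expected cost $O(G\ln C_5)$, so they are likely completed. The last pivot then has the required accuracy. To find $\alpha$, apply the mirrored procedure to $V$. \qed

\subsection{Stopping: proof of Theorem \ref{thm:stop}}\label{app:stop}

A \emph{pass} splits the complement of $V$ into $O(n/l)$ groups of size at most $l-1$, and runs a $(1,1)$-race of each against $\{\alpha\}$. Item $i$ resists with probability $\pi_i$. The procedure \textsf{Test}$(\gamma)$ is as follows.
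\begin{enumerate}
\item Make one pass, and let $\hat N$ be $k$ plus its cost. Make $L=\lceil720\ln(e+G/(\gamma\hat N))\rceil$ further passes. \emph{Activate} $V$, the items that resisted in the first pass, and those that resisted in at least $L/12$ of the others.
\item Let $\bar s=\lceil\log_2(100/\eps)\rceil$. In round $s=0,1,\dots$, with $N_s$ active items, put
\[
\eta_s=2^{-\min(s,\bar s)},\qquad M_s=N_s\eta_s^{-2}2^{-\max(s-\bar s,0)} .
\]
Compare each active item with $\alpha$ $\lceil10\eta_s^{-2}\ln(e+G/(\gamma M_s))\rceil$ times. Deactivate it if its empirical margin is at least $2\eta_s$.
\item Accept if all items are deactivated within $G$ comparisons in total.
\end{enumerate}

An item is a \emph{violator} if its margin is negative. It is \emph{lucky} if its frequency errs by more than $\eta_s$ in some round $s$. Put
\[
\omega_i=\min(1,\theta_i/\theta_\alpha),\qquad H'=\frac nl+\sum_i\frac{\omega_i}{(\eps+|\pi_i-\frac12|)^2}.
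\]
Note that $H'\ge\eps^{-2}$. By Markov's inequality, an item outside $V$ is activated with probability at most $13\omega_i$.

\begin{lemma}[Soundness]\label{lem:sound}
Suppose $G\ge\eps^{-2}$ and there are $v\ge1$ violators. Then \textsf{Test}$(\gamma)$ accepts with probability at most $\gamma$, and \textsf{Test}$(1)$ accepts with probability $O(\min(vH'/G,\ 1/v,\ G/H'))$.
\end{lemma}

\begin{proof}
Fix a violator. Acceptance requires it to be never activated or to be lucky. A violator outside $V$ has $\pi_i>1/6$. Given the first pass, it stays inactive with probability at most $e^{-L/72}\le\gamma\hat N/(100G)$. An item becomes lucky in round $s$ with conditional probability at most $\gamma M_s/(100G)$. Acceptance forces $\hat N\le G$, and the executed rounds have $\sum_sM_s\le G$. This proves the first claim.

Now let $\gamma=1$. The same argument bounds the acceptance probability by $\E[\hat N+\sum_sM_s]/G$. Non-violators in $V$ have $\omega_i\ge1/2$, so $\E\hat N\lesssim H'+v$. Any item contributes $O(\eps^{-2})$ to $\sum_sM_s$. A non-violator with $|\pi_i-\frac12|\ge2\eps$ has margin at least $|\pi_i-\frac12|/2$. It survives each round in which $3\eta_s$ is below its margin with probability at most $2e^{-20}$. So if activated it contributes $O(|\pi_i-\frac12|^{-2})$ in expectation. Thus $\E\sum_sM_s\lesssim H'+v\eps^{-2}\lesssim vH'$, which gives the first bound.

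For the other two bounds, attach independent uniform variables $U_i\in[0,1]$ to the items. Let $i$ first become lucky in round $s$ when $U_i$ falls in the next unused subinterval of $[0,1]$, whose length is chosen to give the correct conditional probability. Then draw its outcomes conditionally on this decision. The lengths add up to at most $1/100$, so an item with $U_i>1/100$ is never lucky. Call $i$ \emph{honest} if $U_i>1/100$ and it either lies in $V$ or resists in the first pass.

Let $\omega_i'=1$ on $V$ and $\omega_i'=\omega_i$ elsewhere. Let $\Gamma_i$ be $\theta_\alpha$ times the arrival time of $\alpha$ in the first race of the group of $i$; for $i\in V$ use any group. Each $\Gamma_i$ is a standard exponential variable. Given these times, items are honest independently, with probability at least $\frac12\omega_i'\min(1,\Gamma_i)$. Take $c_i\in[0,1]$ and put $\Sigma=\sum_ic_i\omega_i'$. By convexity,
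\begin{equation}\label{eq:honest}
\E\exp\Bigl(-\sum_{i\text{ honest}}c_i\Bigr)\le\E\exp\Bigl(-\frac14\sum_ic_i\omega_i'\min(1,\Gamma_i)\Bigr)\le\E e^{-\Sigma\min(1,\Gamma_1)/4}\le\frac8\Sigma .
\end{equation}
On acceptance no violator is honest. Violators have $\omega_i'\ge1/5$, so taking $c_i$ to be their indicator gives the bound $O(1/v)$.

An honest item can be deactivated only in a round with $\eta_s\le\eps+|\pi_i-\frac12|$. So with $c_i=(\eps+|\pi_i-\frac12|)^{-2}/G$, acceptance implies $\sum_{i\text{ honest}}c_i\le1$. If $n/l\le H'/2$, then \eqref{eq:honest} gives the bound $O(G/H')$. Otherwise that bound is trivial, since acceptance requires $G\ge\hat N\ge n/l$.
\end{proof}

\paragraph{Error probability.}
Call level $g$ \emph{accurate} if $\eps$ is within $\sqrt{\ln(100g)/G}$ of $\frac12-\pi_\beta$. This fails with probability at most $2(100g)^{-2}$. Consider an accurate level that reaches the tests with a wrong $V$. Then $v\ge1$ and $|\frac12-\pi_\beta-\eps|\le\eps/100$. Define the \emph{type} of the level to be the pair
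\[
a=\#\{i:\pi_i\ge\tfrac12-\tfrac\eps3\},\qquad b=\#\{i:\pi_i>\tfrac12-\tfrac{2\eps}3\}.
\]
Then $k-v\le a\le b\le k+v$. Also $\frac12-\frac\eps3\le\pi_a\le\frac12$ and $\pi_\beta\le\pi_{b+1}\le\frac12-\frac{2\eps}3$. Therefore $\mu_\alpha=\mu_a+O(\eps)$ and $\eps\asymp\min(1,\mu_a-\mu_{b+1})$. Since $|\pi_i-\frac12|\asymp\min(1,|\mu_i-\mu_\alpha|)$, it follows that $H'\asymp H_{a,b}$ for a number $H_{a,b}$ that depends only on the instance and the type.

Put $d=\max(1,|a-k|,|b-k|)\le v$. By Lemma \ref{lem:sound}, the first five tests all accept with probability
\[
O\bigl(v^{-4}\min(vH'/G,\,G/H')\bigr)=O\bigl(d^{-3}\min(H_{a,b}/G,\,G/H_{a,b})\bigr).
\]
For a fixed type, the sum over $G=2^g$ is $O(d^{-3})$. There are $O(d)$ types for each $d$, so the sum over all levels and types is $O(1)$. Inaccurate levels add $O(1)$. The independent sixth test multiplies this total by at most $c_0\delta$. So the error probability is at most $\delta$ for small $c_0$.

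\paragraph{Cost.}
Let $G$ be at least a large constant times the bound in Theorem \ref{thm:stop}. With probability $0.9$, $V$ is correct, the anchors are as in Lemma \ref{lem:anchor}, and the level is accurate. Then $\frac12-\pi_\beta\ge\Delta/5$, the tests are reached, and $\eps\asymp\Delta$. Every margin is at least $\eps/4$ and at least $|\pi_i-\frac12|-\eps$, and so it is $\Omega(w_i^{-1/2})$.

Consider one test, and let $H''=n/l+\sum_i\omega_i\lesssim H$. A pass has expected cost $O(H'')$, and $O(H'')$ items are activated in expectation. By \eqref{eq:honest} with equal $c_i$, and since $\hat N\ge n/l$, likely $\hat N\gtrsim H''$. The further passes then have expected cost $O(\phi_{G/\gamma}(H))$.

An activated item reaches round $s\le\bar s$ with probability $O(\min(1,(w_i4^{-s})^2))$. From round $\bar s$ on, it survives each round with probability at most $2e^{-20}$, so the later rounds add a geometric series. By \eqref{eq:acc} and Jensen's inequality, the rounds have expected cost
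\[
O(\En+\phi_{G/\gamma}(H))=O\bigl(\En+\phi_G(H)+H\ln(1/\gamma)\bigr).
\]
These costs are an arbitrarily small constant fraction of $G$. So each such level ends the algorithm with probability at least $3/4$. A level costs $O(G)$ and $G$ doubles, so the expected total is as claimed. \qed

\section{Proofs of Section \ref{sec:lb}}\label{app:lb}

Let $P$ be the joint law of the labels and the transcript, including the algorithm's randomness. Let $P_{x\to\mu'}$ be this law when the score of $x$ is changed to $\mu'$. Expectations refer to $P$. Let $W_x$ count the wins of $x$, and let $A_x$ count the comparisons that contain it. Put $C_x=W_x$ for top items and $C_x=W_x+A_x/l$ for bottom items. Then $\sum_xC_x\le2T$.

If $x$ wins a query with probability $p$, changing its score by $z$ gives that query the divergence $\ln(1+p(e^z-1))-pz$. This is at most $p(e^z-1-z)$, which is at most $pz^2$ for $|z|\le1$. For $z>0$ it is also at most $\ln(1+pe^z)\le(p+1/l)D_l(z)$. By the chain rule, if a top item is lowered or a bottom item is raised by at most $z$, then
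\begin{equation}\label{eq:kl}
\mathrm{KL}(P\,\|\,P_{x\to\mu'})\lesssim d_{q_x}(z)\,\E C_x .
\end{equation}
We also use the \emph{twin bound} of \cite{CLM}. If $y$ is opposite to $x$, then by symmetry the original top set is output with probability at most $1/2$ under $P_{x\to\mu_y}$.

\begin{lemma}[Crowd]\label{lem:crowd}
Let $Y$ be a set of $m$ items and $x\notin Y$. Suppose $\mu'$ and the scores of $Y$ lie in an interval of length $\eta\le1$. Let $Z$ be a set of items whose labels are determined by the transcript, each of which has at most $\tau$ wins. Then for $u\ge0$,
\[
P_{x\to\mu'}\bigl[x\in Z,\ |Z\cap Y|\le u\bigr]\le\frac{u+1}{m+1}+\eta\sqrt{m(\tau+1)} .
\]
\end{lemma}

\begin{proof}
Define a law $Q$ in which $x$ has score $\mu'$, and each item of $Y$ has score $\mu'$ until it has more than $\tau$ wins and its own score afterwards. The divergence of one query from $Q$ to $P_{x\to\mu'}$ is at most $\eta^2$ times the $Q$-probability that an item with an altered score wins. There are at most $m(\tau+1)$ such wins. By Pinsker's inequality, the two laws are within $\eta\sqrt{m(\tau+1)}$ in total variation.

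Under $Q$, condition on the labels of all items outside $Y\cup\{x\}$. Reveal the identity behind each other label when it exceeds $\tau$ wins. All unrevealed items have behaved identically, so their assignment to the unrevealed labels stays uniform. At the end reveal the remaining labels, those of $Z$ last. The $m+1$ identities are thus revealed in uniformly random order. On the event in question, $x$ is among the last $u+1$.
\end{proof}

\subsection{Lower bounds for close weights}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
For each nonempty scale let $a_s=\min4^{-s}\E W_x$, the minimum being over items of that scale. Then $T\ge\sum_sa_sH_s$. The twin bound gives $a_s\gtrsim1$, so $T\gtrsim\bar H$.

An item $x$ of scale $s\ge5$ has $P[W_x\ge10^{-3}4^s]\ge0.3$. To see this, give $x$ the score of the nearest opposite item, and stop when it has $\lceil10^{-3}4^s\rceil$ wins. The stopped laws have divergence at most $0.002$, and so total variation distance at most $0.032$. By the twin bound, the algorithm is correct with fewer wins of $x$ with probability at most $0.532<5/6-0.3$.

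Let $M$ be a large power of two. Let $s^*$ be the largest $s$ such that at least $M^{10}$ items have scale at least $s$, or $-1$ if there is none. We claim that
\begin{equation}\label{eq:few}
a_s\gtrsim\ln M\quad\text{for all but $O(\sqrt M\ln M)$ nonempty scales }s<s^*.
\end{equation}
Assume $s^*>5$. The items of scale at least $s^*$ have scores in an interval of length $2^{1-s^*}$. So some set $Y$ of $M$ of them has scores in an interval of length $\eta=2^{1-s^*}M^{-9}$. Let $Z_s$ be the set of items whose number of wins lies in $[10^{-3}4^s,\,4^s\ln M]$. An item belongs to $O(\ln M)$ of these sets. So all but $O(\sqrt M\ln M)$ scales have $\E|Z_s\cap Y|\le\sqrt M$.

Take such a scale with $5\le s<s^*$ and $a_s\le0.01\ln M$, and let $x$ attain $a_s$. By Markov's inequality, the event $\{x\in Z_s,\ |Z_s\cap Y|\le100\sqrt M\}$ has $P$-probability at least $0.28$. Give $x$ the score of a member of $Y$. By Lemma \ref{lem:crowd}, the event now has probability $O(M^{-1/2})$, so the divergence is $\Omega(\ln M)$. The score moved by at most $2^{1-s}$, so the divergence is at most $4a_s$. This proves \eqref{eq:few}.

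Let $p_s=H_s/\bar H$, and consider the class of scales with $1/(2M)<p_s\le1/M$. If $s^*<s<s'$ and both $s,s'$ are in the class, then $4^{s'-s}\le2n_s<2M^{10}$. So the class has $O(\ln M)$ scales $s\ge s^*$. Together with the exceptions in \eqref{eq:few}, they contribute $O(M^{-1/2}\ln^2M)$ to $\sum_sp_s\ln(1/p_s)$. This is summable over powers of two, and the classes with bounded $M$ contribute $O(1)$. Every other scale has $a_s\gtrsim\ln(1/p_s)$. Hence $\En\lesssim\bar H+\sum_sa_sH_s\lesssim T$.
\end{proof}

\subsection{Lower bounds for arbitrary weights}

For an item $y$, let $I_y$ be the interval between $\mu_y$ and the score of the item of depth one on the same side.

\begin{lemma}[Identification]\label{lem:id}
Let $x,y$ be opposite and $\sigma\in(0,1]$. Suppose $|I_y|\le\sigma\sqrt{r_y}$ and $\tau\sigma^2\le150\lambda_y$. Then there is $\mu'\in I_y$ with the following property. If an event $F$ has $P[F]\ge0.8$ and implies that the output is the original top set and $W_x\le\tau$, then the binary divergence from $P[F]$ to $P_{x\to\mu'}[F]$ is $\Omega(\lambda_y)$.
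\end{lemma}

\begin{proof}
For bounded $r=r_y$ use the twin bound. Otherwise cut $I_y$ into $\lfloor r^{0.9}\rfloor$ equal pieces. One piece contains the scores of a set $Y$ of $\lceil r^{0.1}\rceil$ items opposite to $x$, and has length at most $2\sigma r^{-0.4}$. Take $\mu'$ in this piece. Let $Z$ consist of the items with at most $\tau$ wins that the output places on the true side of $x$. Lemma \ref{lem:crowd} with $u=0$ gives $P_{x\to\mu'}[F]=O(r^{-0.1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We show that $\E C_x\gtrsim1/q_x+u_x$ for every $x$. The first part follows \cite{CLM}. Lowering a top item cannot decrease the probability of a transcript in which it never wins. Raising a bottom item does not change the probability of a transcript in which it never appears. By the twin bound, $x$ wins (if top) or appears (if bottom) with probability at least $5/6-1/2$. So $\E C_x\ge1/(3q_x)$.

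Fix an opposite item $y$. Write $q=q_x$, $r=r_y$, $z=|\mu_x-\mu_y|$ and $\sigma=\min(1,z)$. Suppose first that $|I_y|\le\sigma\sqrt r$. We may assume $\E C_x\le\lambda_y/d_q(z)$. With $\tau=100\lambda_y/d_q(z)$, Markov's inequality, Lemma \ref{lem:id} and \eqref{eq:kl} give $\E C_x\gtrsim\lambda_y/d_q(z)$. The case $r=1$ shows in particular that $\E C_x\gtrsim1/d_q(\Delta_x)\ge e^{-\Delta_x}$.

Otherwise, since $|I_y|=z-\Delta_x$, we have $z>1$ and $z>\Delta_x+\sqrt r$. If $e^z\ge qr$, then $\lambda_y/d_q(z)\le1/q$. If $e^z<qr$, concavity gives $d_q(z)\ge e^z\lambda_y/r$, so $\lambda_y/d_q(z)\le re^{-\sqrt r}e^{-\Delta_x}$. Both bounds are $O(\E C_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scr}]
Taking $t=1$ and $X$ large shows that $\Sc\le2n$. By Theorem \ref{thm:rank} we may therefore assume $T<n/800$ and $k\le n/2$. Choose a bottom item $j$ with $\E C_j\le4T/n$. Let $\xi$ be the sum of $1/\theta(S)$ over the queries $S$ that contain $j$, always computed with the original weights. Then $\E W_j=\theta_j\E\xi$. Define $X$ by $\sum_i\min(1,\theta_iX)=800T$, and let $p=P[\xi>X]$. We first show that $p\le0.01$.

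Take $i$ with $\theta_i>\theta_j$, and let $P'=P_{j\to\mu_i}$. On transcripts in which $j$ never wins,
\[
\frac{dP'}{dP}=\prod_{S\ni j}\Bigl(1+\frac{\theta_i-\theta_j}{\theta(S)}\Bigr)^{-1}\le\frac1{1+(\theta_i-\theta_j)\xi}.
\]
So under $P'$, item $j$ wins at some time with probability at least $\frac p2\min(1,(\theta_i-\theta_j)X)$. By symmetry, with at least half this probability $i$ wins at a time when $j$ has not yet won. Such initial transcripts are at least as probable under $P$. Thus $\E W_i\ge\frac p4\min(1,(\theta_i-\theta_j)X)$. Summing over $i$ gives
\[
800Tp\le4T+np\theta_jX\le4T+n\E W_j\le8T .
\]

Let $t=1+400Tl/n$ and $J(\theta)=t\ln(1+\theta X/t)$. Let $F$ be the event that the output is correct, $W_j=0$, $A_j\le t$ and $\xi\le X$. Then $P[F]\ge5/6-0.03>0.8$. Stop the run just before a query that would make $A_j>t$ or $\xi>X$. If $j$ is raised to weight $\theta'$, a query $S\ni j$ has divergence at most $\ln(1+\theta'/\theta(S))$. By concavity, the stopped runs have divergence at most $J(\theta')$.

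Lemma \ref{lem:id}, with $\sigma=1$ and $\tau=0$, now gives $J(\theta_y)\gtrsim\lambda_y$ for each top item $y$ with $|I_y|\le\sqrt{r_y}$. In particular $\theta_kX\ge J(\theta_k)\gtrsim1$. For the other top items, $J(\theta_y)\ge\ln(1+e^{\sqrt{r_y}}\theta_kX)\gtrsim\lambda_y$ as well. So $(Ct,CX)$ is feasible for an absolute constant $C\ge1$, and $\Sc\lesssim n/l+T\lesssim T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Assume the expected cost is finite. Raise a bottom item $x$ to $\mu_k$, and lower item $k$ by $\eta>0$. This gives an instance with a different, unique top set, so the divergence from $P$ is $\Omega(\ln(1/\delta))$. Let $\eta\to0$ and apply \eqref{eq:kl} to get $\E C_x\gtrsim\ln(1/\delta)/d_{q_x}(\Delta_x)$. Top items are treated symmetrically. Now sum over $x$. If $\theta_1/\theta_n=O(1)$, then $\sum_x1/d_{q_x}(\Delta_x)\asymp n+\bar H\asymp H$.
\end{proof}

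\begin{thebibliography}{CLQ17b}
\bibitem[AKL26]{AKL} P.~M. Aronow, N.~Kallus, and P.~Lopatto. A positive resolution of the gap-entropy conjecture. arXiv:2609.10529, 2026.
\bibitem[CL16]{CL} L.~Chen and J.~Li. Open problem: Best arm identification: Almost instance-wise optimality and the gap entropy conjecture. In \emph{COLT}, 2016.
\bibitem[CLM18]{CLM} X.~Chen, Y.~Li, and J.~Mao. A nearly instance optimal algorithm for top-$k$ ranking under the multinomial logit model. In \emph{SODA}, 2018. arXiv:1707.08238.
\bibitem[CLQ17a]{CLQa} L.~Chen, J.~Li, and M.~Qiao. Nearly instance optimal sample complexity bounds for top-$k$ arm selection. In \emph{AISTATS}, 2017. arXiv:1702.03605.
\bibitem[CLQ17b]{CLQb} L.~Chen, J.~Li, and M.~Qiao. Towards instance optimal bounds for best arm identification. In \emph{COLT}, 2017.
\bibitem[EMM06]{EMM} E.~Even-Dar, S.~Mannor, and Y.~Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{JMLR}, 7, 2006.
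\bibitem[Far64]{Far} R.~H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.}, 35(1):36--72, 1964.
\bibitem[FLN03]{FLN} R.~Fagin, A.~Lotem, and M.~Naor. Optimal aggregation algorithms for middleware. \emph{J. Comput. Syst. Sci.}, 66(4):614--656, 2003.
\bibitem[FOPS17]{FOPS} M.~Falahatgar, A.~Orlitsky, V.~Pichapati, and A.~T. Suresh. Maximum selection and ranking under noisy comparisons. In \emph{ICML}, 2017. arXiv:1705.05366.
\bibitem[GR26]{GR} M.~Goldberger and N.~Rudi. Optimal top-$k$ identification from pairwise comparisons. arXiv:2607.08979, 2026.
\bibitem[KCG16]{KCG} E.~Kaufmann, O.~Capp\'e, and A.~Garivier. On the complexity of best-arm identification in multi-armed bandit models. \emph{JMLR}, 17, 2016.
\bibitem[KKS13]{KKS} Z.~Karnin, T.~Koren, and O.~Somekh. Almost optimal exploration in multi-armed bandits. In \emph{ICML}, 2013.
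\bibitem[RLS20]{RLS} W.~Ren, J.~Liu, and N.~B. Shroff. The sample complexity of best-$k$ items selection from pairwise comparisons. In \emph{ICML}, 2020. arXiv:2007.03133.
\bibitem[SG20]{SG} A.~Saha and A.~Gopalan. From PAC to instance-optimal sample complexity in the Plackett--Luce model. In \emph{ICML}, 2020. arXiv:1903.00558.
\bibitem[SJR17]{SJR} M.~Simchowitz, K.~Jamieson, and B.~Recht. The Simulator: Understanding adaptive sampling in the moderate-confidence regime. In \emph{COLT}, 2017. arXiv:1702.05186.
\bibitem[YZZ26]{YZZ} J.~Yao, J.~Zhao, and X.~Zhou. Gap entropy and almost instance-wise optimal best-arm identification. arXiv:2609.13703, 2026.
\end{thebibliography}
\end{document}
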